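\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\ga}{\alpha}
\newcommand{\gz}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\RG}{R^\Gamma}
\newcommand{\tu}{\tau_u}
\newcommand{\tuG}{\tau_u^\Gamma}
\newcommand{\EuG}{E^{(u,\Gamma)}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\nbar}{\overline{n}}
\newcommand{\whL}{\widehat{L}}
\newcommand{\whH}{\widehat{H}}
\newcommand{\whk}{\widehat{\kappa}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Ruin with tax under the Cram\'er condition:\\ a short proof by change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

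\begin{abstract}
Griffin showed that, under Cram\'er's condition, a taxed L\'evy risk process conditioned on ruin has the same limiting behavior near ruin as the first high excursion of the reflected process. We give a short proof of this theorem. Under the Cram\'er measure tax payments eventually stop, and both limits follow from the renewal theorem and one application of the Markov property at a fixed time. No estimates on the excursion measure of the reflected process are needed. The assumption that the tax rate is bounded away from $1$ is weakened to finiteness of the Cram\'er constant. The asymptotics of the ruin probability and of the expected discounted tax come from the same calculation.
\end{abstract}

\section{Introduction}\label{s1}

Suppose that the claims surplus of an insurance company is a L\'evy process $X$, started at $0$, for which there is an $\ga>0$ with
\begin{equation}\label{C}
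Ee^{\ga X_1}=1,\qquad EX_1e^{\ga X_1}<\infty .
\end{equation}
The record profit up to time $t$ is $I_t=-\inf_{s\le t}X_s$. Under loss-carried-forward taxation a proportion $\Gamma_s\in[0,1]$ of each increase of $I$ is paid out, where $\Gamma$ is adapted to the augmented filtration of $X$.\footnote{We understand $\Gamma$ to be progressively measurable. What is used, both here and in \cite{G}, is that the process $A$ is adapted.} The accumulated tax and the claims surplus after tax are
\[
A_t=\int_{(0,t]}\Gamma_s\,dI_s,\qquad \RG_t=X_t+A_t .
\]
The choice $\Gamma\equiv1$ gives the reflected process $R=X+I$. With initial capital $u>0$, ruin takes place at $\tuG=\inf\{t:\RG_t>u\}$, and $\EuG$ denotes expectation given $\tuG<\infty$.

The model goes back to Albrecher and Hipp \cite{AH}. Exact formulas for spectrally positive $X$ were found by Albrecher, Renaud and Zhou \cite{ARZ} and by Kyprianou and Zhou \cite{KZ}. Griffin \cite{G} allowed jumps of both signs and determined the behavior as $u\to\infty$. Our purpose is to simplify his proofs, and we work under his standing hypothesis.

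\medskip
\noindent{\bf Assumption C}: $X$ is non-lattice and satisfies \eqref{C}.
\medskip

Let $Q$ be the Cram\'er measure, which has density $e^{\ga X_t}$ with respect to $P$ up to time $t$. Let $\Upsilon\in(0,\infty)$ be the classical Cram\'er constant; see \eqref{Lam}. We begin with the probability of ruin.

\begin{thm}\label{T1}
For every $\Gamma$,
\[
\lim_{u\to\infty}e^{\ga u}P(\tuG<\infty)=\Upsilon_\Gamma:=\Upsilon E_Qe^{\ga A_\infty}\in(0,\infty].
\]
If $\Gamma\le\gamma$ for a constant $\gamma<1$, then $\Upsilon_\Gamma\le\Upsilon/(1-\gamma)$.
\end{thm}

The main theorem concerns the last stretch of the path before ruin. For $w$ in the Skorohod space $D$ put $\wbar_t=\sup_{s\le t}w_s$ and
\[
\tu=\tu(w)=\inf\{t\ge0:w_t>u\},\qquad g_u=\sup\{s<\tu:w_s=\wbar_s\},
\]
with $\sup\emptyset=0$ and $\wbar_{0-}=0$. When $\tu<\infty$ define\footnote{As in \cite{G1}, we subtract $\wbar_{\tu-}$, where \cite{G} writes $\wbar_{g_u}$. The two agree unless $g_u=\tu$ and $w$ jumps at that time. In that case the left limit is the intended value, since $u-\wbar_{g_u}$ may be negative.}
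\[
w^u_t=w_{(g_u+t)\wedge\tu}-\wbar_{\tu-},\qquad \Phi_u(w)=(u-\wbar_{\tu-},\,w^u).
\]
So $\Phi_u$ records the distance from the last maximum to $u$, and the path from that maximum until passage. Write $\eps$ for the first excursion of $R$ from $0$ to exceed $u$. We call $G:[0,\infty)\times D\to[0,\infty)$ \emph{admissible} if it satisfies the conditions imposed in \cite{G}. These are recalled in Section \ref{s2}, and allow $G$ to be unbounded and discontinuous.

\begin{thm}\label{T2}
Let $G$ be admissible. If $\Upsilon_\Gamma<\infty$, in particular if $\Gamma$ is bounded away from $1$, then
\begin{equation}\label{main}
\lim_{u\to\infty}\EuG G(\Phi_u(\RG))=\lim_{u\to\infty}EG(\Phi_u(\eps))=\Lambda(G),
\end{equation}
where $\Lambda(G)$ is finite and is given by \eqref{Lam}.
\end{thm}

For $\Gamma$ bounded away from $1$ this is the main result of \cite{G} (Theorems 1.2 and 4.2 there, with the limit identified in Theorems 3.1 and 3.2). The proof in \cite{G} quotes the case $\Gamma\equiv0$ from \cite{G1}. It carries that limit over to $\eps$ using asymptotics for the excursion measure of $R$ from Doney and Maller \cite{DM} and Mijatovi\'c and Pistorius \cite{MP}. Four further propositions then locate the excursion in which $\RG$ is ruined and control the errors.

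We use none of these results. Under $Q$ the process $X$ drifts to $+\infty$, so $X$, $\RG$ and $R$ eventually differ by constants, and $\eps$ is for large $u$ the final, infinite, excursion of $R$. A renewal limit for $X$ therefore passes to all of them at once (Lemma \ref{mix}). Returning to $P$ introduces the weight $e^{\ga A_\infty}$, which settles the first limit in \eqref{main}. For $R$ this weight is not integrable. However, under $P$ the tax paid before $\eps$ is independent of $\eps$, so the weight can be divided out exactly (Lemma \ref{exact}). We also prove the renewal limit for $X$, so the only asymptotic result we import is the key renewal theorem.

The closest earlier argument is that of Hansen \cite{H}. For a random walk reflected at a deterministic barrier, he used the fact that the regulator is eventually constant under $Q$ to obtain a constant of the same form as $\Upsilon_\Gamma$. Lemma \ref{mix} is a version of his Lemma 3.1 for path functionals. The underlying idea is familiar from nonlinear renewal theory \cite{S} and from R\'enyi's mixing \cite{Re}, and a similar comparison of $R$ with $X$ proves Theorem 1 of \cite{MP}, on processes with positive mean. Our treatment of $X$ itself follows the route of Bertoin and Doney \cite{BD} and Griffin \cite{G1}. The contribution here is the observation that these ideas, together with the identity in Lemma \ref{exact}, give all of Theorem \ref{T2}.

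The same calculation yields the limit found in \cite{G} for the discounted tax $K_t=\int_{(0,t]}e^{-\delta s}dA_s$, where $\delta\ge0$.

\begin{thm}\label{T3}
If $\Upsilon_\Gamma<\infty$, then
\[
\lim_{u\to\infty}\EuG K_{\tuG}=\frac{E_Q[K_\infty e^{\ga A_\infty}]}{E_Qe^{\ga A_\infty}} .
\]
The limit is finite when $\Gamma$ is bounded away from $1$.
\end{thm}

At the end of Section \ref{s4} we convert the constants in Theorems \ref{T1} and \ref{T3} to the form given in \cite{G}.

\section{Preliminaries}\label{s2}

We take $X$ to be the coordinate process on $D$, with L\'evy measure $\Pi_X$. As $P$ and $Q$ are equivalent only on finite horizons, we complete its right continuous filtration $(\cF_t)$ with the null sets of finite horizons only. Choosing $\cF_t$-measurable versions of $A_t$ for rational $t$ and taking right limits gives an adapted, right continuous version of $A$ such that, under both measures,
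\[
0\le A_t-A_s\le I_t-I_s,\qquad s\le t .
\]
We treat $K$ likewise. In particular $X\le\RG\le R$, the process $\RG$ is continuous wherever $X$ is, and $\RG$ and $X$ have the same upward jumps.

For a stopping time $\tau$ and an $\cF_\tau$-measurable $Y\ge0$,
\begin{equation}\label{com}
E[e^{\ga X_\tau}Y;\tau<\infty]=E_Q[Y;\tau<\infty].
\end{equation}
Almost surely, $X_t\to-\infty$ under $P$, while under $Q$ the process $X$ is L\'evy and $X_t\to\infty$. At $T_x=\inf\{t:I_t>x\}$ we have $R_{T_x}=0$ and $X_{T_x}\le-x$, so \eqref{com} gives
\begin{equation}\label{lund}
Q(I_\infty>x)\le e^{-\ga x},\qquad x\ge0.
\end{equation}
The time $\tau=\tu(R)$ is finite under both measures, because a.s.\ some increment of $X$ exceeds $u$. Under both, $\eps$ is the path
\[
\eps_t=R_{(a+t)\wedge b},\qquad a=\sup\{s\le\tau:R_s=0\},\quad b=\inf\{s>\tau:R_s=0\}\le\infty .
\]

Next we recall some fluctuation theory; see \cite[Chapters IV and VI]{B}. Let $(L^{-1},H)$ be the ascending ladder process of $X$ under $P$, taken in the weak sense if $X$ is compound Poisson. Write $q$, $d_H$, $\Pi_H$ and $V$ for the killing rate, drift, L\'evy measure and potential measure of $H$. For $w\in D$ let $\gz$ be the first time from which $w$ is constant; the condition $w_\gz>y$ is understood to include $\gz<\infty$. At each jump time $t$ of $(L^{-1},H)$ record the path
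\[
e_t(s)=X_{(L^{-1}_{t-}+s)\wedge L^{-1}_t}-H_{t-},\qquad s\ge0 .
\]
Up to the killing time these paths form a Poisson point process, whose intensity we denote by $\nbar$. It is the sum of the excursion measure below the supremum, with final jumps retained, and a measure on constant paths which accounts for jumps made directly from the supremum. The latter is the restriction of $\Pi_X$ to $(0,\infty)$ times the drift of $L^{-1}$. The terminal value of $e_t$ is $H_t-H_{t-}$, so $\nbar(w_\gz\in dz)=\Pi_H(dz)$ for $z>0$.

Put $\pi(y)=\int_{(y,\infty)}e^{\ga z}\Pi_H(dz)$. The following consequences of Assumption C are standard; see \cite{BD} and \cite[Section 4]{GMS}. First,
\begin{equation}\label{qm}
q=\ga d_H+\int(e^{\ga z}-1)\Pi_H(dz),\qquad m:=d_H+\int_0^\infty\pi(y)\,dy\in(0,\infty).
\end{equation}
Second, $U(dx)=e^{\ga x}V(dx)$ is the potential measure of an unkilled non-lattice subordinator with drift $d_H$ and mean $m$, namely the ladder height process under $Q$. Thus the key renewal theorem \cite[Section V.4]{A} gives
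\begin{equation}\label{krt}
f*U(u):=\int_{[0,u]}f(u-x)\,U(dx)\longrightarrow\frac1m\int_0^\infty f(y)\,dy
\end{equation}
for every Borel $f\ge0$ which is a.e.\ continuous and lies below a bounded, nonincreasing, integrable function.

A measurable $G:[0,\infty)\times D\to[0,\infty)$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $G(y,w)e^{-\ga(w_\gz-y)}$ is bounded on $\{(y,w):w_\gz>y\}$, and
\item[(ii)] for Lebesgue a.e.\ $y$, the function $G(\cdot,w)$ is continuous at $y$ for $\nbar$-a.e.\ $w$.
\end{itemize}
With $\zero$ denoting the zero path, set
\begin{equation}\label{Lam}
\Lambda(G)=\frac\ga q\left(\int_0^\infty e^{\ga y}dy\int_{\{w_\gz>y\}}G(y,w)\,\nbar(dw)+d_HG(0,\zero)\right),\qquad \Upsilon=\frac q{\ga m}.
\end{equation}
The constant function $1$ is admissible, and $\Lambda(1)=1$ by \eqref{qm}. To each admissible $G$ we attach the \emph{bounded} function
\[
F_G(y,w)=\begin{cases}G(y,w)e^{-\ga(w_\gz-y)}&\text{if }w_\gz>y,\\ G(0,\zero)&\text{otherwise.}\end{cases}
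\]

\begin{lemma}\label{creep}
Fix $u>0$ and let $Z$ be $\RG$ or $\eps$. Then $P$-a.s.\ on $\{\tu(Z)<\infty\}$,
\begin{equation}\label{GF}
G(\Phi_u(Z))=e^{\ga(Z_{\tu(Z)}-u)}F_G(\Phi_u(Z)).
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tu(Z)$. If $\Phi_u(Z)=(y,w)$ then $w_\gz-y=Z_\tau-u$, so \eqref{GF} is the definition of $F_G$ when $Z_\tau>u$. It remains to check that $\Phi_u(Z)=(0,\zero)$ a.s.\ on $B=\{\tau<\infty,Z_\tau=u\}$.

Let $Z=\RG$. Whenever $Z_t>0$ we have $R_t>0$, so $A$ is constant just after $t$. By the strong Markov property at $\tau$, the event $B$ is therefore null unless $0$ is regular for $(0,\infty)$, as we now assume. Then $X$ is not compound Poisson, so it spends zero time at any given point \cite[Chapter I]{B}. Also $P(R_t=0)=P(\overline X_t=0)=0$ for $t>0$, by time reversal. Hence a.s., for a.e.\ $t$, there is a rational $r<t$ with $Z_t=Z_r+X_t-X_r$. The Markov property at rational times shows that $Z$ too spends zero time at any given point. The expected number of upward jumps of $Z$ which land at $u$ is thus
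\[
\int_{(0,\infty)}\Pi_X(dx)\,E\int_0^\infty\one\{Z_t=u-x\}\,dt=0 ,
\]
and so $Z$ is continuous at $\tau$ on $B$.

The times $\sigma_k=\tau_{u-1/k}(Z)$ increase to some $\sigma\le\tau$. On $B$, quasi-left continuity gives $Z_\sigma\ge u$, regularity then gives $\sigma=\tau$, and continuity at $\tau$ gives $\sigma_k<\tau$. Since $Z$ is at its running supremum at each $\sigma_k$, we get $g_u=\tau$ and $\Phi_u(Z)=(0,\zero)$. When $\Gamma\equiv1$ the times $\sigma_k$ eventually fall within the excursion $\eps$, so the same holds for $\eps$.
\end{proof}

Finally, $\Phi_u$ forgets the beginning of a path. If $w\in D$ and $w_t\to\infty$, then for any $s\ge0$ and $c\in\mathbb R$,
\begin{equation}\label{loc}
\Phi_u(w)=\Phi_{u-c}(w_{s+\cdot}-c)\quad\text{for all large }u.
\end{equation}
Indeed, pick $r\ge s$ with $w_r=\wbar_r$ and let $u>w_r$. For $t\ge r$ the suprema of $w$ over $[0,t]$ and over $[s,t]$ coincide. Since $\tu>r$, and hence $g_u\ge r$, both sides of \eqref{loc} describe the same piece of $w$.

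\section{The Reflected Process}\label{s3}

From now on $G$ is admissible. We first find the limit for $X$ under $Q$. This is essentially Theorem 3.1 of \cite{G1}, and the proof is included to keep the argument self-contained.

\begin{prop}\label{ren}
We have $\Lambda(G)<\infty$, and $E_QF_G(\Phi_u(X))\to\Upsilon\Lambda(G)$ as $u\to\infty$.
\end{prop}

\begin{proof}
By scaling we may assume $F_G\le1$. Let
\[
h(y)=e^{\ga y}\int_{\{w_\gz>y\}}G(y,w)\,\nbar(dw)=\int_{\{w_\gz>y\}}F_G(y,w)e^{\ga w_\gz}\,\nbar(dw).
\]
Then $h\le\pi$, so $\Lambda(G)<\infty$. By dominated convergence, $h$ is continuous at each $y>0$ which satisfies (ii) and is not an atom of $\Pi_H$.

Passage with $X_{\tu}>u$ occurs exactly when $H_{t-}\le u<H_t$ for some $t$ before the killing time, and then $\Phi_u(X)=(u-H_{t-},e_t)$. By \eqref{com} and the compensation formula,
\[
E_Q[F_G(\Phi_u(X));X_{\tu}>u]=e^{\ga u}E\sum_tG(u-H_{t-},e_t)\one\{H_{t-}\le u<H_t\}=h*U(u).
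\]
The same computation with $1$ in place of $F_G$ gives $Q(X_{\tu}>u)=\pi*U(u)$. Hence
\begin{equation}\label{conv}
E_QF_G(\Phi_u(X))=h*U(u)+G(0,\zero)\bigl(1-\pi*U(u)\bigr).
\end{equation}

Now \eqref{krt} applies to $h\wedge k$ and $\pi\wedge k$ for every $k>0$, and both remainders are at most $\rho_k=(\pi-k)^+$. If $d_H>0$ then $U(dx)\le dx/d_H$, so $\rho_k*U\le d_H^{-1}\int\rho_k$. If $d_H=0$ then $m=\int\pi$, so
\[
\rho_k*U(u)\le1-(\pi\wedge k)*U(u)\to m^{-1}\textstyle\int\rho_k .
\]
As $\int\rho_k\to0$, \eqref{krt} holds for $h$ and $\pi$ themselves. Thus \eqref{conv} tends to $m^{-1}(\int h+d_HG(0,\zero))=\Upsilon\Lambda(G)$.
\end{proof}

The next lemma says that tax does not alter this limit, and that any fixed weight factors out.

\begin{lemma}\label{mix}
Let $\Gamma$ be arbitrary, and let $W_u$ be random variables with $0\le W_u\uparrow W$ $Q$-a.s.\ as $u\to\infty$. If $E_QW<\infty$ or $\Lambda(G)>0$, then
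\[
\lim_{u\to\infty}E_Q[W_uF_G(\Phi_u(\RG))]=\Upsilon\Lambda(G)\,E_QW .
\]
\end{lemma}

\begin{proof}
Assume again that $F_G\le1$, so that $\ell=\Upsilon\Lambda(G)\le1$. Suppose first that $E_QW<\infty$. Fix $t$ and put
\[
Y_t=E_Q[W\mid\cF_t],\qquad \xi_u=F_G\bigl(\Phi_{u-\RG_t}(X_{t+\cdot}-X_t)\bigr),
\]
with $\xi_u=0$ if $u\le\RG_t$. By the Markov property and Proposition \ref{ren}, $E_Q[\xi_u\mid\cF_t]\to\ell$, and so $E_Q[Y_t\xi_u]\to\ell E_QW$. On $\{I_t=I_\infty\}$ no tax is paid after time $t$, so there $F_G(\Phi_u(\RG))=\xi_u$ for all large $u$, by \eqref{loc}. Therefore
\[
\limsup_{u\to\infty}\bigl|E_Q[W_uF_G(\Phi_u(\RG))]-\ell E_QW\bigr|\le E_Q|W-Y_t|+E_Q[W;I_t<I_\infty].
\]
Let $t\to\infty$. The first term vanishes by martingale convergence, and the second because $X$ drifts to $+\infty$. If $E_QW=\infty$ and $\ell>0$, apply this to $W_u\wedge k$ and let $k\to\infty$.
\end{proof}

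The reflected process is handled by an identity which holds at every level.

\begin{lemma}\label{exact}
For every $u>0$,
\[
EG(\Phi_u(\eps))=\frac{E_QF_G(\Phi_u(\eps))}{E_QF_1(\Phi_u(\eps))}.
\]
\end{lemma}

\begin{proof}
Let $\tau=\tu(R)$ and $x\ge0$. Since $R_{T_x}=0$, we have $\{I_\tau>x\}=\{T_x<\tau\}\in\cF_{T_x}$. On this event $\eps$ is the first excursion to exceed $u$ of the reflection of $X_{T_x+\cdot}-X_{T_x}$. By the strong Markov property,
\[
P(I_\tau>x,\ \eps\in\cdot\,)=P(I_\tau>x)P(\eps\in\cdot\,).
\]
Thus $I_\tau$ and $\eps$ are independent under $P$. Using \eqref{GF}, then $R_\tau-I_\tau=X_\tau$ and \eqref{com}, we obtain
\[
Ee^{-\ga I_\tau}\,EG(\Phi_u(\eps))=E\bigl[e^{-\ga I_\tau}e^{\ga(R_\tau-u)}F_G(\Phi_u(\eps))\bigr]=e^{-\ga u}E_QF_G(\Phi_u(\eps)).
\]
Divide this by the same equation for $G\equiv1$.
\end{proof}

\begin{thm}\label{refl}
As $u\to\infty$, $EG(\Phi_u(\eps))\to\Lambda(G)$.
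\end{thm}

\begin{proof}
Under $Q$ the time $s=\sup\{t:R_t=0\}$ is finite, and $\eps=R_{s+\cdot}$ for all large $u$. By \eqref{loc}, $Q$-a.s.\ $\Phi_u(\eps)=\Phi_u(R)$ for all large $u$. Bounded convergence and Lemma \ref{mix}, with $\Gamma\equiv1$ and $W_u=1$, give $E_QF_G(\Phi_u(\eps))\to\Upsilon\Lambda(G)$. Since $\Lambda(1)=1$, the result follows from Lemma \ref{exact}.
\end{proof}

\section{General Tax Structures}\label{s4}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
Write $\tau=\tuG$, and let $J$ be either the constant $1$ or the process $K$. Under $Q$ the time $\tau$ is finite and increases to $\infty$ with $u$. Since $\RG_\tau=X_\tau+A_\tau$, it follows from \eqref{GF}, \eqref{com} and Lemma \ref{mix} that
\begin{equation}\label{master}
\begin{aligned}
e^{\ga u}E\bigl[J_\tau G(\Phi_u(\RG));\tau<\infty\bigr]&=E_Q\bigl[J_\tau e^{\ga A_\tau}F_G(\Phi_u(\RG))\bigr]\\
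&\longrightarrow\Upsilon\Lambda(G)\,E_Q[J_\infty e^{\ga A_\infty}],
\end{aligned}
\end{equation}
provided the last expectation is finite or $G\equiv1$.

Taking $J\equiv1$ and $G\equiv1$ gives the limit in Theorem \ref{T1}. If $\Gamma\le\gamma<1$, then $K_\infty\le A_\infty\le\gamma I_\infty$, so \eqref{lund} yields $E_Qe^{\ga A_\infty}\le1/(1-\gamma)$ and $E_Q[K_\infty e^{\ga A_\infty}]<\infty$.

Now suppose $\Upsilon_\Gamma<\infty$, and divide \eqref{master} by $e^{\ga u}P(\tau<\infty)$. With $J\equiv1$ we get $\EuG G(\Phi_u(\RG))\to\Lambda(G)$, which together with Theorem \ref{refl} proves Theorem \ref{T2}. With $J=K$ and $G\equiv1$ we get Theorem \ref{T3}.
\end{proof}

The tax rate of \cite[Example 4.1]{G} shows that the hypothesis of Theorem \ref{T2} is strictly weaker than $\Gamma$ being bounded away from $1$.

\begin{ex}\rm
Let $X$ be spectrally positive, so that equality holds in \eqref{lund}. Take $\Gamma_s=(1-\beta/I_s)^+$ with $\beta>1/\ga$. Then $\Gamma_s\to1$ $P$-a.s. We have $A_\infty=I_\infty-\beta-\beta\ln(I_\infty/\beta)$ if $I_\infty>\beta$, and $A_\infty=0$ otherwise. Hence
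\[
E_Qe^{\ga A_\infty}=1-e^{-\ga\beta}+\ga e^{-\ga\beta}\int_\beta^\infty(x/\beta)^{-\ga\beta}dx=1+\frac{e^{-\ga\beta}}{\ga\beta-1}<\infty ,
\]
and \eqref{main} holds.
\end{ex}

It remains to match our constants with those of \cite{G}; nothing above depends on this. Let $\whL$ be the local time of $R$ at $0$ under $P$. Let $\whH_t=I_{\whL^{-1}_t}$, let $\whk$ be the Laplace exponent of $(\whL^{-1},\whH)$, and put $\whH^\Gamma_t=\whH_t-A_{\whL^{-1}_t}$.

\begin{prop}\label{const}
For $J\equiv1$ and for $J=K$,
\[
E_Q[J_\infty e^{\ga A_\infty}]=\whk(0,\ga)\int_0^\infty E\bigl[J_{\whL^{-1}_t}\,e^{-\ga\whH^\Gamma_t}\bigr]dt .
\]
\end{prop}

\begin{proof}
Let $N=Je^{\ga A}$, $x\ge0$ and $T=\inf\{s\ge0:N_s>x\}$. The nondecreasing process $N$ is continuous wherever $I$ is continuous, and constant wherever $I$ is constant. If $R_s>0$, then $I$ is continuous at $s$ and constant just after $s$. It follows that $R_T=0$ on $\{T<\infty\}$.

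The set $\{s:N_s>x\}$ equals $[T,\infty)$ up to a $d\whL$-null set. This is clear if $\whL$ is continuous. Otherwise $I$ is a step function, and $d\whL$ places independent exponential masses at $0$ and at the jump times of $I$. Then $N$ is a step function too, and the two sets are equal. The strong Markov property at $T$, together with $X_T=-I_T$ and \eqref{com}, now gives
\[
E\int_{[0,\infty)}\one\{N_s>x\}e^{-\ga I_s}d\whL_s=E[e^{-\ga I_T};T<\infty]\int_0^\infty Ee^{-\ga\whH_t}dt=\frac{Q(N_\infty>x)}{\whk(0,\ga)} .
\]
Integrate over $x$ and substitute $s=\whL^{-1}_t$.
\end{proof}

Consequently $\Upsilon_\Gamma=\Upsilon\whk(0,\ga)\int_0^\infty Ee^{-\ga\whH^\Gamma_t}dt$, and the limit in Theorem \ref{T3} is
\begin{equation}\label{tax}
\frac{\int_0^\infty E\bigl[K_{\whL^{-1}_t}\,e^{-\ga\whH^\Gamma_t}\bigr]dt}{\int_0^\infty Ee^{-\ga\whH^\Gamma_t}dt}.
\end{equation}
Since $\whL^{-1}_t=\whL^{-1}_{t-}$ for a.e.\ $t$, these are the expressions in Theorems 4.1 and 4.3 of \cite{G}. For a constant rate $\gamma<1$ we have $\whH^\Gamma=(1-\gamma)\whH$, so $\Upsilon_\Gamma=\Upsilon\whk(0,\ga)/\whk(0,\ga(1-\gamma))$. If in addition $X$ is spectrally positive and we normalize by $\whL=I$, then $\whH_t=t$ and $EK_{\whL^{-1}_t}=\gamma\int_0^te^{-r\whk(\delta,0)}dr$. In this case \eqref{tax} equals
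\[
\frac{\gamma}{\ga(1-\gamma)+\whk(\delta,0)},
\]
which recovers Theorem 1.3 of \cite{G}.

\end{document}
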